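\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\againname}{}
\newtheorem*{againthm}{\againname}
\newenvironment{again}[1]
  {\renewcommand{\againname}{#1}\begin{againthm}}{\end{againthm}}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
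\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Factorization of the Orbifold Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rose's theorem that Frobenius, corrected by the age,
is an automorphism of the $\ell$-adic Chen-Ruan cohomology ring. The corrected
map is the composite of a normalized Frobenius, which preserves integrals, and
a rescaling by the grading.
\end{abstract}

\maketitle

\section{Introduction}

In the cohomological approach to the Weil conjectures, the point counts of a
smooth projective variety over $\bF_q$ are recorded by one automorphism of its
cohomology ring, the Frobenius. A stack carries a second ring, introduced by
Chen and Ruan \cite{CR} and constructed algebraically by Abramovich, Graber and
Vistoli \cite{AGV1,AGV2}. Frobenius acts linearly on this ring but need not
respect its product. Rose found the right correction.

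Throughout, $\sX$ is a smooth, proper, tame Deligne-Mumford stack over $\bF_q$
with projective coarse moduli scheme. We write $F$ for the arithmetic
Frobenius and $\sI_\mu$ for the cyclotomic inertia stack.

\begin{prop}[{Rose \cite[Proposition 1.1]{Rose}}]\label{main}
The map
\[
F_{orb}(\alpha)=q^{-\age(\alpha)}\,\sI_\mu(F)^*\alpha
\]
is an automorphism of the graded ring $H^*_{CR}(\ov\sX)$.
\end{prop}

Our proof rests on a factorization. On classes of ordinary degree $j$ and age
$a$,
\begin{equation}\label{factor}
F_{orb}\;=\;\underbrace{q^{-(j+2a)/2}}_{D}\;\cdot\;
\underbrace{q^{j/2}\,\sI_\mu(F)^*}_{U}.
\end{equation}
Each factor is a ring automorphism by itself. The operator $U$ does not involve
the age. It respects cup products, pullbacks and integrals over $\bF_q$, and
hence any product built from them. The operator $D$ does not involve Frobenius.
It is multiplication by $q^{-m/2}$ in Chen-Ruan degree $m=j+2a$, which is an
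automorphism of any graded algebra.

The argument of \cite{Rose}, the only one we know in this generality, pushes
the product forward along Frobenius. It identifies the map that $F$ induces on
the stack of stable maps (Lemma 5.2(2) there) and finds the effect of that map
on the virtual class (Lemma 5.3). For this it uses the smoothness of the moduli
stack and a Chern class formula (Lemmas 4.2 and 4.5(2)). It then evaluates
$F^*F_*$ on each component of the inertia stack (Lemma 5.4) and cancels the
resulting powers of $q$. Here all of these steps are replaced by the Galois
invariance of the trace map of a projective variety. The two proofs share the
count of dimensions which shows that the product is graded. That count cannot
be avoided (Remark \ref{converse}), and we derive it from Riemann-Roch on
$\bP^1$.

The ingredients have precedents. Tate twists by the age appear in the work of
Yasuda \cite{Yas} and in \cite[Remark 5.1]{Rose}. Fu, Tian and Vial \cite{FTV}
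use them to lift the Chen-Ruan ring of a complex global quotient to an algebra
in motives; see also \cite{FN}. Normalizing Frobenius by $q^{j/2}$ is classical.
The closest idea to our use of it is that of Katzarkov, Kontsevich, Pantev and
Yu \cite{KKPY}, who let the symmetries of Hodge structures and motives, taken
modulo Tate twists, act on the quantum cohomology of a variety. For complex
global quotients see \cite[Section 6.4]{Atoms}. The count of dimensions is due
to \cite{CR,AGV2}.

\emph{Conventions.} A bar denotes base change to $k=\ov\bF_q$. Fix a prime
$\ell\nmid q$ and a basis of $\bQ_\ell(1)$, which trivializes all Tate twists
over $k$. The formula for $F_{orb}$ presupposes a root $q^{1/N}$, where $N$ is a
common denominator of the ages. Since $\ov\bQ_\ell^\times$ is divisible, any
such choice extends to a homomorphism $t\mapsto q^t$ from $\bQ$ to
$\ov\bQ_\ell^\times$. We fix one, and take cohomology with coefficients in
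$\ov\bQ_\ell$. Proposition \ref{main} can be checked after extending scalars,
so it follows over every coefficient field on which $F_{orb}$ is defined, in
particular over $\bQ_\ell$ when that field contains the numbers $q^{\age}$.
From \cite{Rose} we take only the definition of the ring. Its associativity and
commutativity are neither used nor reproved.

\section{Inertia Stacks and Frobenius}\label{inertia}

For a stack $\sY$ over $\bF_q$, the arithmetic Frobenius of $\ov\sY$ is the
automorphism $F=1_\sY\times\Spec(\phi)$, where $\phi(\lambda)=\lambda^q$ for
$\lambda\in k$. It commutes with the base change of every $\bF_q$-morphism.

\begin{defn}
The \emph{cyclotomic inertia stack} $\sI=\sI_\mu(\sX)$ classifies representable
morphisms $B\mu_r\to\sX$, for all $r\ge1$. Inversion on $\mu_r$ defines an
involution $i:\sI\to\sI$ over $\bF_q$.
\end{defn}

A geometric point $\xi$ of $\sI$ is a point $x$ of $\sX$ with an injection
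$\mu_r\to\Aut(x)$. The stack $\sI$ is finite over $\sX$
\cite[Section 3.1]{AGV2}. It is \'etale locally the fixed locus of $\mu_r$ on a
smooth scheme, with $r$ prime to $q$. Hence it is smooth and proper, and its
tangent space at $\xi$ is $(T_x\sX)^{\mu_r}$.

An $S$-point of $\sI_\mu(\ov\sX)$ is a morphism $S\to\Spec k$ together with a
representable morphism $(B\mu_r)_S\to\sX$. Composing with $F$ changes the first
by $\Spec(\phi)$ and leaves the second alone. So $\sI_\mu(\ov\sX)=\ov\sI$, and
$\sI_\mu(F)$ is the arithmetic Frobenius of $\ov\sI$. We call it $F$ as well.

\section{Cohomology and Age}

Let $\sY$ be a proper Deligne-Mumford stack over $\bF_q$ with projective coarse
moduli scheme. Its $\ell$-adic cohomology is identified by pullback with that of
its coarse scheme (see for instance \cite[Lemma 4.4]{Man}). Let
$\sV\subset\sY$ be an integral closed substack of dimension $d$, with coarse
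scheme $V$ and generic stabilizer of order $s$. Put
\[
\int_\sV\gamma=\frac1s\,\tr_V\bigl(\gamma|_{\ov\sV}\bigr)
\qquad\text{for }\gamma\in H^{2d}(\ov\sY),
\]
and put $\int_\sV=0$ in other degrees. Here $\tr_V$ is the trace map, summed
over the components of $\ov V$. By linearity we obtain $\int_Z$ for each cycle
$Z$ on $\sY$ with rational coefficients. This is the usual pairing with the
homology class of $\ov Z$. We use two standard theorems.

\begin{itemize}
\item[(T)] For a projective $\bF_q$-scheme $V$ of dimension $d$, the trace map
$\tr_V:H^{2d}(\ov V,\bQ_\ell(d))\to\bQ_\ell$ is Galois invariant
\cite[XVIII, 2.9]{SGA4}.
\item[(P)] If $\sY$ is smooth, the pairing $\int_\sY\alpha\cup\gamma$ on
$H^*(\ov\sY)$ is perfect (Poincar\'e duality \cite{LO}).
\end{itemize}

Regard $\mu_r$ as a subgroup of $\bG_m$. At a geometric point $\xi$ of $\sI$,
let $w_1,\dots,w_n\in\{0,\dots,r-1\}$ be the weights of $\mu_r$ on $T_x\sX$,
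where $n=\dim_x\sX$. Then
\[
\age(\xi)=(w_1+\dots+w_n)/r
\]
is a locally constant function on the $\bF_q$-stack $\sI$. Its pullback to
$\ov\sI$ is therefore invariant under $F$, even though $F$ may permute the
components. The involution $i$ replaces each nonzero weight $w$ by $r-w$, and
the number of zero weights is $\dim_\xi\sI$. Thus
\begin{equation}\label{inverse}
\age(\xi)+\age(i\xi)=n-\dim_\xi\sI .
\end{equation}

\begin{defn}
As a vector space, $H^*_{CR}(\ov\sX)=H^*(\ov\sI)$. A class in $H^j(\ov\sI)$
supported on components of age $a$ has \emph{ordinary degree} $j$, \emph{age}
$a$, and \emph{Chen-Ruan degree} $j+2a$. The classes of Chen-Ruan degree $m$
span the subspace $H^m_{CR}$.
\end{defn}

\section{The Product}

\subsection*{Stable maps}
Let $\sK=\sK_{0,3}(\sX,0)$ be the stack of three-pointed twisted stable maps of
genus and degree zero. It is a proper Deligne-Mumford stack over $\bF_q$ with
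projective coarse scheme \cite[Theorem 1.4.1]{AV}. A $k$-point of $\sK$ is a
representable morphism $f:\sC\to\ov\sX$ that is constant on coarse schemes,
where $\sC$ is $\bP^1$ with cyclic isotropy groups at $0,1,\infty$. Each of these
groups is identified with some $\mu_r\subset\bG_m$ by its action on the tangent
line. The three marked gerbes of the universal curve are trivialized by
choosing nonzero $\bF_q$-rational tangent vectors to $\bP^1$ at $0,1,\infty$.
Restricting $f$ to them gives evaluation maps $e_1,e_2,e_3:\sK\to\sI$ over
$\bF_q$.

\subsection*{The virtual class}
Let $\pi$ be the universal curve and $f$ the universal map. The class
$[\sK]^{vir}\in A_*(\sK)_\bQ$ is the one attached by Behrend and Fantechi
\cite{BF} to the obstruction theory $(R\pi_*f^*T_\sX)^\vee$, relative to the
stack of twisted curves \cite[Section 4.5]{AGV2}. For three points and genus
zero the latter stack is smooth of dimension $0$. So, by construction, the part
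of $[\sK]^{vir}$ on the connected component containing a map $f:\sC\to\ov\sX$
has dimension $\chi(\sC,f^*T_\sX)$.

The corresponding objects for $\ov\sX$ are the base changes of these. For $\sK$
and the $e_\nu$ this is seen on $S$-points, as in Section \ref{inertia}. For the
virtual class it holds because $R\pi_*$, normal cones and Gysin maps commute
with extension of the ground field.

\begin{lem}\label{RR}
For each $k$-point $f:\sC\to\ov\sX$ of $\sK$, with $f^*T_\sX$ of rank $n$,
\[
\chi(\sC,f^*T_\sX)=n-\age(e_1f)-\age(e_2f)-\age(e_3f).
\]
\end{lem}

This is a special case of orbifold Riemann-Roch \cite[Theorem 7.2.1]{AGV2}. As
that reference works in characteristic zero, we prove the lemma in the appendix.

\subsection*{The product and its grading}
The Chen-Ruan product is
\[
\alpha\star\beta=(ie_3)_*\bigl((e_1^*\alpha\cup e_2^*\beta)\cap
[\ov\sK]^{vir}\bigr),
\]
where pushforward is dual to pullback. In other words, $\alpha\star\beta$ is the
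class, unique by (P), such that
\begin{equation}\label{product}
\int_\sI(\alpha\star\beta)\cup\gamma
=\int_{[\sK]^{vir}}e_1^*\alpha\cup e_2^*\beta\cup(ie_3)^*\gamma
\qquad\text{for all }\gamma\in H^*(\ov\sI).
\end{equation}

\begin{lem}\label{graded}
$H^m_{CR}\star H^{m'}_{CR}\subset H^{m+m'}_{CR}$.
\end{lem}

\begin{proof}
Let $\alpha,\beta,\gamma$ have ordinary degrees $j_1,j_2,j_3$ and be supported
on connected components $I_1,I_2,I_3$ of $\ov\sI$, of ages $a_1,a_2,a_3$. Put
$d=\dim I_3$. If the right side of \eqref{product} is nonzero, then
$j_1+j_2+j_3=2\chi(\sC,f^*T_\sX)$ for some $f$ with $e_1f\in I_1$,
$e_2f\in I_2$ and $ie_3f\in I_3$. By \eqref{inverse} we have
$\age(e_3f)=n-d-a_3$, so Lemma \ref{RR} gives $\chi=d+a_3-a_1-a_2$. Hence
\[
(2d-j_3)+2a_3=(j_1+2a_1)+(j_2+2a_2).
\]
The left side is the Chen-Ruan degree of the part of $\alpha\star\beta$ that
pairs with $\gamma$. By (P), every nonzero part of $\alpha\star\beta$ pairs
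nontrivially with some such $\gamma$.
\end{proof}

\section{Normalized Frobenius Actions}

Take first the weighted projective line $\bP(1,b)$ of
\cite[Example 4.9]{Rose}. Its Chen-Ruan ring is $\ov\bQ_\ell[A]/(A^{b+1})$. The
classes $1,A,\dots,A^{b-1}$ have ordinary degree $0$ and are fixed by $F^*$. The
class $A^b$ has ordinary degree $2$ and is multiplied by $q^{-1}$. The map
$F_{orb}$ repairs this mismatch by rescaling $A,\dots,A^{b-1}$. One can instead
rescale $A^b$, and the identity map results. This second repair needs only the
ordinary degree.

\begin{defn}
For a stack $\sY$ as in Section 3, the \emph{normalized Frobenius} $U$ is the
operator on $H^*(\ov\sY)$ that equals $q^{j/2}F^*$ on $H^j(\ov\sY)$.
\end{defn}

\begin{lem}\label{U}
The operator $U$ is bijective, preserves cup products, and commutes with
pullback along $\bF_q$-morphisms. For every cycle $Z$ on the $\bF_q$-stack
$\sY$,
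\[
\int_ZU\gamma=\int_Z\gamma .
\]
\end{lem}

\begin{proof}
The first three properties hold both for $F^*$ and for the scaling by $q^{j/2}$.
Arithmetic Frobenius acts on $\bQ_\ell(d)$ by $q^d$. So in degree $2d$ the
operator $U=q^dF^*$ is the Galois action of Frobenius on cohomology twisted by
$\bQ_\ell(d)$, and the last property follows from (T).
\end{proof}

\begin{again}{Proposition \ref{main}}
The map $F_{orb}=q^{-\age}F^*$ is an automorphism of the graded ring
$H^*_{CR}(\ov\sX)$.
\end{again}

\begin{proof}
The maps $e_1,e_2,ie_3$ and the class $[\sK]^{vir}$ are defined over $\bF_q$. By
Lemma \ref{U}, the right side of \eqref{product} is therefore unchanged when
$\alpha,\beta,\gamma$ are replaced by $U\alpha,U\beta,U\gamma$. This gives the
first equality below, and Lemma \ref{U} for $\sI$ gives the second:
\[
\int_\sI(U\alpha\star U\beta)\cup U\gamma
=\int_\sI(\alpha\star\beta)\cup\gamma
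=\int_\sI U(\alpha\star\beta)\cup U\gamma .
\]
Since $U\gamma$ is arbitrary, (P) yields
$U\alpha\star U\beta=U(\alpha\star\beta)$.

Let $D$ be multiplication by $q^{-m/2}$ on $H^m_{CR}$. It preserves $\star$ by
Lemma \ref{graded}. Both $U$ and $D$ are linear bijections that preserve
ordinary degree and age, and $F_{orb}=DU$ by \eqref{factor}. So $F_{orb}$ is a
graded multiplicative bijection, and such a map necessarily fixes the unit.
\end{proof}

\begin{rem}\label{converse}
The proof that $U$ preserves $\star$ did not use the dimension of the virtual
class. Thus $F_{orb}$ is multiplicative exactly when $D$ is. The eigenvalues
$q^{-m/2}$ of $D$ are distinct for distinct $m$, so this happens exactly when
$\star$ is graded. In this sense Proposition \ref{main} is equivalent to
Lemma \ref{graded}.
\end{rem}

\section{Zeta Functions}

The orbifold zeta function of \cite[Section 6]{Rose} is assembled from the
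eigenvalues of $F_{orb}$ on the spaces $H^m_{CR}$. The same factorization shows
that they have the symmetry familiar from the functional equation for varieties.

\begin{cor}
Suppose $\sX$ has pure dimension $n$. If $\lambda_1,\dots,\lambda_b$ are the
eigenvalues of $F_{orb}$ on $H^m_{CR}$, then its eigenvalues on $H^{2n-m}_{CR}$
are $q^{-n}/\lambda_1,\dots,q^{-n}/\lambda_b$.
\end{cor}

\begin{proof}
By (P) and \eqref{inverse}, the form $\int_\sI\alpha\cup i^*\beta$ pairs
$H^m_{CR}$ perfectly with $H^{2n-m}_{CR}$. It is preserved by $U$ and multiplied
by $q^{-n}$ under $D$.
\end{proof}

\section{Appendix}

The argument below is the usual one, by descent to the coarse curve.

\begin{again}{Lemma \ref{RR}}
For each $k$-point $f:\sC\to\ov\sX$ of $\sK$, with $f^*T_\sX$ of rank $n$,
\[
\chi(\sC,f^*T_\sX)=n-\age(e_1f)-\age(e_2f)-\age(e_3f).
\]
\end{again}

\begin{proof}
Put $E=f^*T_\sX$. Since $\sC$ is reduced and $f$ is constant on coarse schemes,
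$f$ factors through $BG$, where $G$ is the finite stabilizer of a point. So
$(\det E)^{\otimes|G|}$ is trivial, and $\deg E=0$.

Let $\rho:\sC\to\bP^1$ be the coarse moduli map and put $W=\rho_*E$. The curve
$\sC$ is tame, so $\rho_*$ is exact and $\chi(\sC,E)=\chi(\bP^1,W)$. The natural
map $\rho^*W\to E$ is an isomorphism away from the markings.

The completion of $\sC$ at the $\nu$-th marking is $[\Spec k[[u]]/\mu_r]$. By
lifting an eigenbasis of the fiber of $E$, we can write the action on its total
space as
\[
\zeta\cdot(u,v_1,\dots,v_n)=(\zeta u,\zeta^{w_1}v_1,\dots,\zeta^{w_n}v_n),
\]
where $w_1,\dots,w_n\in\{0,\dots,r-1\}$ are the weights at $e_\nu f$. The
invariant sections form the module $\bigoplus_t u^{w_t}k[[u^r]]$. Hence $W$ is
locally free of rank $n$, and the determinant of $\rho^*W\to E$ vanishes to
order $\sum_tw_t$ along the marking. The marking has degree $1/r$, so it
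contributes $\age(e_\nu f)$ to $\deg E-\deg W$. Therefore
$\deg W=-\sum_\nu\age(e_\nu f)$, and Riemann-Roch on $\bP^1$ gives
$\chi(\bP^1,W)=n+\deg W$, as required.
\end{proof}

\end{document}
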